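\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pc}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Ber}{\mathbb{P}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\UEG}{UEG}
\DeclareMathOperator{\Ends}{Ends}
\DeclareMathOperator{\fl}{flux}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Uniqueness implies one end for random currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

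\begin{document}

\begin{abstract}
Hansen and Klausen recently showed that the infinite cluster of the double random current has one end on amenable, one-ended transitive graphs. We remove these assumptions on the graph. On any locally finite graph, with free, wired or mixed boundary conditions, an almost surely unique infinite cluster of the double current is one-ended. The proof does not use Raoufi's theorem that the free and wired FK-Ising measures agree, and it extends that theorem to every graph on which the mixed current has at most one infinite cluster. We also treat the single random current and the loop O(1) model. On every quasi-transitive graph they have as many ends as infinite clusters. On amenable transitive graphs the single current has at most one end, and so does the loop O(1) model if the degree is at least four. For $\Z^d$ this answers a question of Hansen and Klausen.
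\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the Ising model comes from random graphs whose connectivity encodes its correlations. In one of them, the random-cluster model, any finite set of edges can be closed at finite cost, so an almost surely unique infinite cluster has only one end. Random currents and the loop O(1) model obey parity constraints, and for them this argument breaks down: an infinite cluster could be held together by a single bi-infinite path that no local change can cut. This paper is about excluding that possibility.

Throughout, $\G=(V,E)$ is an infinite, connected, locally finite graph. A subgraph is \emph{even} if all its degrees are even. For $x\in(0,1)$, the loop O(1) model on a finite graph gives an even subgraph $\eta$ the weight $x^{|\eta|}$. Let $G_n\nearrow\G$ be finite induced subgraphs, and let $G_n^1$ be obtained from $\G$ by collapsing everything outside $G_n$ to one vertex. The loop O(1) models on $G_n$ and $G_n^1$ converge to the \emph{free} and \emph{wired} measures $\ell^0_x$ and $\ell^+_x$. Write $\Ber_p$ for Bernoulli bond percolation. We call
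\[
 \nn=\eta^1\cup\dots\cup\eta^k\cup\delta
\]
a \emph{superposition} if its terms are independent, each $\eta^i$ has law $\ell^0_{x_i}$ or $\ell^+_{x_i}$, and $\delta\sim\Ber_p$ with $p\in[0,1)$. It is \emph{free} if all the $\eta^i$ are. The usual representations of the Ising model with $x=\tanh\beta$ are of this form. For $k=1$, the values $p=0$, $p=1-\sqrt{1-x^2}$ and $p=x$ give the loop O(1) model, the single random current and the FK-Ising measures $\phi^0,\phi^1$. For $k=2$, $x_1=x_2=x$ and $p=x^2$ one gets the free, mixed and wired double random currents $\Pc^{\emptyset,\emptyset}$, $\Pc^{\emptyset,+}$ and $\Pc^{+,+}$.

For $H\subseteq E$, let $N(H)$ be the number of infinite clusters of $(V,H)$. Its total number of ends is
\[
 \Ends(H)=\sup\{N(H\setminus\Lambda):\Lambda\subset E\text{ finite}\}.
\]
Hansen and Klausen \cite{HK} proved that the double current has at most one end if $\G$ is transitive, amenable and one-ended, which answered a question of Duminil-Copin \cite[Question 8]{DC}. Since $N\le\Ends$, such a conclusion requires uniqueness of the infinite cluster. Our main result is that it requires nothing else.

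\begin{theorem}\label{thm:main}
Let $\G$ be any infinite, connected, locally finite graph. Let $\nn$ be a free, mixed or wired double random current, or any free superposition, and let $m$ be an integer. If $N(\nn)\le m$ almost surely, then $\Ends(\nn)\le m$ almost surely. In particular, an almost surely unique infinite cluster is one-ended.
\end{theorem}

In \cite{HK} the mixed current is reduced to the free one by Raoufi's theorem \cite{Rao} that $\phi^0=\phi^1$ on amenable transitive graphs, and a proof avoiding this input is asked for \cite[Remark 2.8]{HK}. Our proof avoids it, and so gives Raoufi's theorem in the following more general form.

\begin{corollary}\label{cor:FK}
On any $\G$, if $\Pc^{\emptyset,+}$ almost surely has at most one infinite cluster, then $\phi^0=\phi^1$.
\end{corollary}

On graphs with symmetries we can treat every superposition, whether or not the graph is amenable or unimodular.

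\begin{theorem}\label{thm:trans}
If $\G$ is quasi-transitive, then every superposition satisfies $\Ends(\nn)=N(\nn)$ almost surely.
\end{theorem}

The last result gives a positive answer to both parts of \cite[Question 3.1]{HK}, which asks whether the infinite clusters of the loop O(1) model and of the single current on $\Z^d$ are one-ended.

\begin{theorem}\label{thm:amen}
Let $\G$ be transitive and amenable.
\begin{enumerate}
\item[(a)] If a superposition with $p>0$, such as the single random current, percolates, then almost surely its infinite cluster is unique and one-ended.
\item[(b)] The same holds for the loop O(1) model if $\G$ has degree at least $4$.
\item[(c)] If $\G$ has degree $3$, then the loop O(1) model almost surely has either no infinite cluster or infinitely many.
\end{enumerate}
\end{theorem}

In degree $3$ an infinite cluster of an even subgraph is a bi-infinite path, so it cannot be one-ended.

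\subsection{Prior work. Ends of graphical representations}
On amenable transitive graphs, the Burton--Keane argument \cite{BK} shows that random currents have at most one infinite cluster, with at most two ends \cite{ADS,Rao}. Aizenman, Duminil-Copin and Sidoravicius \cite{ADS} compared free and plus correlations when the mixed current does not percolate. The link between one-endedness of the mixed current and the equality $\phi^0=\phi^1$ is explained in \cite{DC,Rao}, and Corollary~\ref{cor:FK} uses the same application of the switching lemma.

On $\Z^d$, $d\ge3$, Gunaratnam, Panagiotis, Panis and Severo \cite{GPPS} have since proved local uniqueness for the supercritical double current. This is quantitative, and for that model on $\Z^d$ it is stronger than one-endedness. They also point out that on $\Z^2$ the corresponding statement for the single current is folklore, by duality. Uniqueness for the loop O(1) model on $\Z^2$ is due to Garet, Marchand and Marcovici \cite{GMM}. Theorem~\ref{thm:amen}(c) is a non-planar relative of the theorem of Glazman, Harel and Zelesko \cite{GHZ} that site percolation at $p=1/2$ on a planar graph has zero or infinitely many infinite clusters.

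\subsection{Proof idea}
From \cite{HK} we take the parity of the flow of $\eta^i$ into an end, and the observation that ends with even flow can be disconnected. Odd flow is excluded there using that $\eta^1$ and $\eta^2$ are exchangeable and that $\eta^1$ is a uniform even subgraph of the double current. We exclude it by comparing the model with one that has different sources.

Given an FK configuration, the loop model is uniform on a group, and the model with sources is uniform on a coset. An exploration cannot tell two cosets apart as long as what it has seen is compatible with both. Suppose that there are exactly $a\ge2$ ends with odd flow, and add one source. Each odd end is then at least as likely to appear as before, so there are at least $a$ of them. Each odd end of the new model is in turn compatible with the old one, because another odd end can absorb the source. So there are exactly $a$, whereas the parity of their number has changed.

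Infinitely many ends are handled by a deterministic rerouting. For wired double currents we also remove the sources one cluster at a time, and show that a sourceless infinite cluster can appear in the space left behind.

Conditioning on a cluster and changing the sources outside it is a classical device for currents; see \cite{AF} and \cite[Section 3.2]{DLQ}. The form used here is close to the colour-switching trick \cite{ADA}, and builds on the description of uniform even subgraphs as Haar measures \cite{ARS,HKK}.

\section{Proof of the main results}

\subsection{Preliminaries}
We identify subgraphs with edge sets and write $+$ for symmetric difference. The letter $\Lambda$ always denotes a finite set of edges. The \emph{sources} $\partial\alpha$ of $\alpha\subseteq E$ are its vertices of odd degree. A finite graph has an even number of sources, and in a connected graph every vertex set of finite even size is the source set of a finite subgraph.

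For $H\subseteq E$ and finite $A\subset V$, let $\Omega_A(H)=\{\alpha\subseteq H:\partial\alpha=A\}$. Let $\Omega^0(H)$ be the closure in $\F_2^E$ of the set of finite even subgraphs of $H$. The Haar measures of the compact groups $\Omega_\emptyset(H)$ and $\Omega^0(H)$ are denoted by $\UEG^+_H$ and $\UEG^0_H$. The \emph{uniform measure} on a coset is the translate of the Haar measure.

A subscript $H$ on a loop, FK or current measure, or on the Ising states $\langle\cdot\rangle^0$ and $\langle\cdot\rangle^+$, means that the model lives on $(V,H)$. We drop $x$ from the notation, and use Griffiths' inequalities and the basic monotonicity properties of FK measures \cite{FV,Gri}. If $\langle\sigma_A\rangle^+>0$, let $\ell^{+,A}$ be the limit of the measures with weight $x^{|\eta|}$ on subgraphs of $G_n^1$ whose sources in $G_n$ are $A$. Thus $\ell^{+,\emptyset}=\ell^+$. We recall three standard facts.

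\smallskip\noindent
\emph{The loop-cluster coupling} \cite{GJ,ARS}. Let $\omega=\eta\cup\xi$, with $\xi\sim\Ber_x$ independent of $\eta$. If $\eta\sim\ell^0$, then $\omega\sim\phi^0$, and given $\omega$ the law of $\eta$ is $\UEG^0_\omega$. If $\eta\sim\ell^{+,A}$, then $\omega\sim\phi^1[\,\cdot\mid\Omega_A(\omega)\ne\emptyset]$, and given $\omega$ the law of $\eta$ is uniform on $\Omega_A(\omega)$. In finite volume this holds because the weight of a pair $\eta\subseteq\omega$ depends only on $\omega$. To take the limit, couple the FK measures monotonically. The free groups then increase to a dense subgroup of $\Omega^0(\omega)$, and the wired cosets decrease to $\Omega_A(\omega)$.

\smallskip\noindent
\emph{The high-temperature expansion.} For finite $S\subseteq H$, $\gamma\subseteq S$ and $\#\in\{0,+\}$,
\begin{gather}
 \ell^{+,A}_H[\eta\cap S=\gamma]\ \propto\ x^{|\gamma|}\,\langle\sigma_{A+\partial\gamma}\rangle^+_{H\setminus S}\quad\text{as a function of }\gamma,\label{eq:HT}\\
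 \ell^\#_H[\eta\cap S=\emptyset]=\Big\langle\prod_{uv\in S}(1+x\sigma_u\sigma_v)^{-1}\Big\rangle^\#_H
 =\Big(\Big\langle\prod_{uv\in S}(1+x\sigma_u\sigma_v)\Big\rangle^\#_{H\setminus S}\Big)^{-1}.\label{eq:void}
\end{gather}

\smallskip\noindent
\emph{Finite modifications.} If $\eta\sim\ell^{+,A}$ and $\gamma$ is finite, then the law of $\eta+\gamma$ has a bounded density with respect to $\ell^{+,A+\partial\gamma}$. If $\gamma$ is even, the density is $x^{|\gamma|-2|\gamma\cap\eta|}$, and this also holds for $\ell^0$. A measure with this last property for all finite even $\gamma\subseteq H$ is a \emph{Gibbs measure} on $H$. A \emph{finite modification} of $(\eta^1,\dots,\eta^k,\delta)$ adds a finite even subgraph to each $\eta^i$ and deletes finitely many edges of $\delta$; if $p>0$ it may also insert finitely many edges into $\delta$. There are countably many such operations. Hence an almost sure property holds almost surely for all finite modifications at once.

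\smallskip
Let $\alpha\subseteq H$ have finitely many sources. The \emph{flow} of $\alpha$ in a cluster $D$ of $H\setminus\Lambda$ is the parity of $|\partial(\alpha\cap D)|$. It is even if $D$ is finite, and the flows in all clusters add up to $|\partial\alpha|$ modulo $2$. If $N(H\setminus\Lambda)=\Ends(H)<\infty$, we say that $\Lambda$ \emph{resolves} $H$. The infinite clusters of $H\setminus\Lambda$ then represent the ends of $H$. Enlarging $\Lambda$ removes finitely many edges from each of them, so the flow of $\alpha$ \emph{at an end} is well defined.

\begin{lemma}\label{lem:pair}
Let $\alpha\in\Omega_\emptyset(H)$. There is a finite even $\gamma\subseteq H$ with $\gamma\cap\Lambda=\alpha\cap\Lambda$ if and only if $\alpha$ has even flow in every cluster of $H\setminus\Lambda$.
\end{lemma}

\begin{proof}
For even $\alpha$, the sources of $\alpha\cap D$ are the sources of $\alpha\cap\Lambda$ that lie in $D$. So if $\gamma$ exists, then $\alpha$ has the same flows as $\gamma$, and these are even. Conversely, choose finite $\gamma_D\subseteq D$ with $\partial\gamma_D=\partial(\alpha\cap D)$ in the finitely many clusters where this set is non-empty, and put $\gamma=(\alpha\cap\Lambda)+\sum_D\gamma_D$.
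\end{proof}

The next lemma is the basic tool of the paper. Let $\mu,\mu'$ be the uniform measures on two cosets $\cA,\cA'$ of one closed subgroup of $\F_2^E$. Fix $W\subseteq E$, $\Lambda$ and a finite $X\subset V$. For $\alpha\subseteq E$, let $S(\alpha)$ be the set of edges of $E\setminus\Lambda$ with an endpoint connected to $X$ in $(\alpha\cup W)\setminus\Lambda$. We call the family of clusters of $X$ in this graph \emph{transferable} if some element of $\cA'$, a \emph{witness}, agrees with $\alpha$ on $S(\alpha)$.

\begin{lemma}[Transfer]\label{lem:transfer}
For every event $B$ determined by $(S(\alpha),\alpha\cap S(\alpha))$,
\[
 \mu[B,\ \text{the clusters of $X$ are transferable}]\le\mu'[B].
\]
Consequently, fix a measurable property of $(D,\alpha\cap D)$, where $D$ is a cluster of $(\alpha\cup W)\setminus\Lambda$. The $\mu$-expected number of transferable clusters with this property is at most the $\mu'$-expected number of all clusters with this property. The same holds for pairs of clusters.
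\end{lemma}

\begin{proof}
Define $S_t(\alpha)$ like $S(\alpha)$, using only connections of length at most $t$. If $\alpha'$ agrees with $\alpha$ on $S_t(\alpha)$, then $S_t(\alpha')=S_t(\alpha)$. So the atoms of the finite $\sigma$-algebra $\cF_t$ generated by $(S_t,\alpha\cap S_t)$ are cylinders. A cylinder that meets both cosets has the same mass under $\mu$ and $\mu'$, namely the reciprocal of the size of the corresponding projection of the subgroup. Summing over atoms proves the inequality for $B\in\cF_t$, and the monotone class theorem extends it to $\sigma(\bigcup_t\cF_t)$. Transferability is measurable since, by compactness, it means that for every $t$ the atom containing $\alpha$ meets $\cA'$.

For the last two claims, enumerate $V$, represent each cluster by its first vertex, and sum over all $X$ of size one or two.
\end{proof}

\subsection{The main proof}
We begin with free loop configurations and finitely many ends.

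\begin{proposition}\label{prop:free}
Let $H,W\subseteq E$ and $\eta\sim\UEG^0_H$. Almost surely, if $\eta\cup W$ has finitely many ends, then $\eta$ has even flow at each of them.
\end{proposition}

\begin{proof}
As $H$ may have many ends, we need to record in which direction a flow escapes. For $\alpha\subseteq H$ with finitely many sources, put
\[
 \fl(\alpha)=\big(|\partial(\alpha\cap U)|\bmod 2\big)_U,
\]
where $U$ ranges over the countably many clusters of all the graphs $H\setminus\Lambda'$ with $\Lambda'$ finite. This map is linear and vanishes on finite subgraphs. By Lemma~\ref{lem:pair}, an even $\alpha$ has flux zero exactly when $\alpha\in\Omega^0(H)$. A subgraph of flux zero has an even number of sources in each cluster of $H$.

The \emph{charge} of a cluster $D$ of $(\alpha\cup W)\setminus\Lambda$ is $\fl(\alpha\cap D)$. Let $N^\Lambda$ be the number of infinite clusters of this graph, and $\nu^\Lambda(d)$ the number of its one-ended clusters of charge $d$. As $\Lambda\nearrow E$, they increase to $\Ends(\alpha\cup W)$ and to a limit $\nu(d)$. Both limits are unaffected by finite changes of $\alpha$. If there are finitely many ends, then
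\begin{equation}\label{eq:sum}
 \sum_d\nu(d)\,d=\fl(\alpha).
\end{equation}
Indeed, for a resolving $\Lambda$, the part of $\alpha$ outside the infinite clusters consists of a finite set and a disjoint union of finite even subgraphs, and so has flux zero.

The finite even subgraphs are dense in $\Omega^0(H)$, so they act ergodically on each of its cosets. On any coset, the number of ends is therefore almost surely constant, as is each $\nu(d)$. If there are finitely many ends, the whole multiset of their charges is almost surely constant.

We may thus assume that $\eta\cup W$ has $m<\infty$ ends almost surely, and it suffices to show that they all have charge zero. Suppose that a charge $c\ne0$ occurs. Put $\zeta_0=\emptyset$ and fix $\zeta_c\subseteq H$ of flux $c$. For $g\in\{0,c\}$, let $\mu_g$ be uniform on $\cA_g=\zeta_g+\Omega^0(H)$, and let $\nu_g(d)$ be the $\mu_g$-almost sure value of $\nu(d)$. We have $\nu_0(c)\ge1$.

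We let $\Lambda\nearrow E$ along sets such that $\Lambda\cap H$ touches every vertex of $\partial\zeta_c$ and meets each cluster of $H$ in a connected or empty set. For such $\Lambda$, any $\alpha'\subseteq H$ of flux $h\in\{0,c\}$ whose sources touch $\Lambda\cap H$ agrees outside $\Lambda$ with an element of $\cA_h$. To see this, note that $\alpha'+\zeta_h$ has flux zero, so its sources are those of some $\gamma\subseteq\Lambda\cap H$, and then $\alpha'+\gamma\in\cA_h$. It follows that, for $\{g,h\}=\{0,c\}$ and $\alpha\in\cA_g$, a cluster $D$ is transferable to $\cA_h$ in each of the following cases:
\begin{enumerate}
\item[(i)] $D$ has charge $h$. Take $\alpha'=\alpha\cap D$.
\item[(ii)] Another cluster $D'$ has charge $c$. Take $\alpha'=\alpha\setminus D'$.
\end{enumerate}
We now apply Lemma~\ref{lem:transfer} four times, each time followed by monotone convergence.

First, (i) gives $\mu_0[\nu^\Lambda(c)]\le\mu_c[\nu^\Lambda(c)]$, so $\nu_c(c)\ge\nu_0(c)\ge1$.

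Second, (ii) gives $\mu_c[(N^\Lambda-1)\mathbf 1\{\nu^\Lambda(c)\ge1\}]\le\mu_0[N^\Lambda]\le m$. So there are finitely many ends under $\mu_c$ as well.

Third, for $d\ne c$, (ii) gives $\mu_g[\nu^\Lambda(d)\mathbf 1\{\nu^\Lambda(c)\ge1\}]\le\mu_h[\nu^\Lambda(d)]$ in both directions, so $\nu_0(d)=\nu_c(d)$. Comparing \eqref{eq:sum} on the two cosets, we find that $\nu_c(c)-\nu_0(c)$ is odd. Hence $\nu_c(c)>\nu_0(c)$, and in particular $\nu_c(c)\ge2$.

Finally, (ii) gives $\mu_c[\nu^\Lambda(c)\mathbf 1\{\nu^\Lambda(c)\ge2\}]\le\mu_0[\nu^\Lambda(c)]$. So $\nu_c(c)\le\nu_0(c)$, a contradiction.
\end{proof}

The case of infinitely many ends needs no probability. The cycle constructed in the next proof is an elementary special case of results around Halin's grid theorem, cf.\ \cite{KMP}.

\begin{lemma}\label{lem:infinite}
Let $\eta^1,\dots,\eta^k$ be even, let $\delta\subseteq E$, and suppose that their union $\nn$ has infinitely many ends. For every $r\ge2$, at least one of the following holds.
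\begin{enumerate}
\item[(a)] For some $\Lambda$, there are $r$ clusters of $E\setminus\Lambda$ which each contain a ray of $\nn$.
\item[(b)] Some finite modification, inserting no edges into $\delta$, has at least $r$ infinite clusters.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q=r2^k$. Choose $\Lambda_0$ and $rq$ rays lying in distinct clusters of $\nn\setminus\Lambda_0$. If they belong to at least $r$ ends of $\G$, then (a) holds. Otherwise $q$ of them, $R_1,\dots,R_q$, belong to one end of $\G$.

\emph{There is a cycle in $\G$ meeting all the $R_j$.} Let $K$ be a finite connected vertex set containing their starting points. We construct a path $P_j$ which avoids $K$, meets $R_1,\dots,R_j$, and ends at a vertex of $R_j$ after which $R_j$ avoids $K\cup P_j$. For $P_1$ take a single vertex far out on $R_1$. Given $P_j$, the remainder of $R_j$ and some tail $T$ of $R_{j+1}$ lie in one component of $\G-(K\cup P_j)$. Continue $P_j$ inside this component until it first hits $T$; this is $P_{j+1}$. Now let $y_j$ be the first vertex of $R_j$ on $P_q$. The union of $K$ and the parts of the rays before the $y_j$ is connected and disjoint from $P_q$. Through this set, the shortest subpath of $P_q$ containing all the $y_j$ can be closed up to a cycle $Z$.

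\emph{A cyclic partition.} Let $z_j$ be the last vertex of $R_j$ on $Z$, and relabel so that $z_1,\dots,z_q$ are in cyclic order. Let $Y_j$ consist of the tail of $R_j$ from $z_j$ and the arc of $Z$ from $z_j$ up to, but excluding, $z_{j+1}$. These sets are disjoint and connected, and cyclically consecutive ones are adjacent. Let $\Lambda$ consist of $\Lambda_0$ and all edges touching $Z$. Each cluster of $\nn\setminus\Lambda$ meets at most one $Y_j$. Contract these clusters in $\G$ and assign each to the nearest $Y_j$, breaking ties by the index. This partitions $V$ into connected sets $V_j\supseteq Y_j$, each a union of clusters of $\nn\setminus\Lambda$.

\emph{Rerouting.} Let $t_j\in\F_2^k$ list the parities of $|\partial(\eta^i\setminus\Lambda)\cap V_j|$ for $i\le k$. Then $\sum_jt_j=0$. Among the $q$ partial sums $t_1+\dots+t_j$, some $r$ are equal. Cutting the cyclic order at these places groups the $V_j$ into $r$ connected sets $U_1,\dots,U_r$, each containing an even number of sources of every $\eta^i\setminus\Lambda$. Choose finite $\gamma^i$ with $\partial\gamma^i=\partial(\eta^i\setminus\Lambda)$ and with no edge between different sets $U_l$. Replace $\eta^i$ by $(\eta^i\setminus\Lambda)+\gamma^i$ and $\delta$ by $\delta\setminus\Lambda$. This finite modification has no edge between different sets $U_l$, and it has a ray in each.
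\end{proof}

These two results suffice for free superpositions. For the other two double currents we need to remove sources. Let $\Q^{A_1,A_2}$ be the law of independent $\eta^1,\eta^2,\delta$, where $\eta^2\sim\ell^{+,A_2}$ and $\delta\sim\Ber_{x^2}$. In the \emph{wired case} $\eta^1\sim\ell^{+,A_1}$. In the \emph{mixed case} $\eta^1\sim\ell^0$ and $A_1=\emptyset$. As before, $\nn=\eta^1\cup\eta^2\cup\delta$.

\begin{proposition}[Removal of sources]\label{prop:sources}
In either case, if $\Q^{A_1,A_2}[N(\nn)\ge r]>0$ for some finite $A_1,A_2$, then $\Q^{\emptyset,\emptyset}[N(\nn)\ge r]>0$.
\end{proposition}

\begin{proof}
Let $r\ge1$, and choose $A_1,A_2$ as in the hypothesis with $|A_1|+|A_2|$ minimal. Suppose for a contradiction that there is a source $a$. By symmetry we may take $a\in A_2$. Let $\omega^i=\eta^i\cup\xi^i$ as in the loop-cluster coupling.

\emph{Step 1: discarding the cluster of $a$.} Almost surely on $\{N(\nn)\ge r\}$, the cluster of $a$ in $\eta^2$ is infinite. Otherwise it would contain a path from $a$ to another source. Deleting this path from $\eta^2$ does not decrease $N(\nn)$, which would contradict minimality.

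For finite $X\subset V\setminus\{a\}$, put $A_i'=A_i\cap X$, and let $S$ be the set of edges with an endpoint connected to $X$ in $\nn$. Define
\begin{align*}
 B_0&=\{X\text{ meets at least $r-1$ infinite clusters of }\nn,\ \ \partial(\eta^i\cap S)=A_i'\text{ for }i=1,2\},\\
 B&=B_0\cap\{\omega^2\setminus S\text{ has an infinite cluster}\}.
\end{align*}
Almost surely on $\{N(\nn)\ge r\}$, the event $B$ occurs for some $X$: take all sources outside the $\nn$-cluster of $a$, and one vertex from each of $r-1$ other infinite clusters. So we can fix $X$ with $\Q^{A_1,A_2}[B]>0$.

Condition on $\omega^2,\eta^1,\delta$, and apply Lemma~\ref{lem:transfer} with $\Lambda=\emptyset$ and $W=\eta^1\cup\delta$ to the cosets $\Omega_{A_2}(\omega^2)$ and $\Omega_{A_2'}(\omega^2)$. On $B$, the configuration $\eta^2\cap S$ is a witness. Integrating over the conditioning gives $\Q^{A_1,A_2'}[B]>0$. In the wired case, repeat this for $\eta^1$, conditionally on $\omega^1,\omega^2,\eta^2,\delta$. In both cases, the measure $\Q=\Q^{A_1',A_2'}$ satisfies $\Q[B]>0$. By minimality, $N(\nn)<r$ holds $\Q$-almost surely. So on $B_0$, the graph $\nn\setminus S$ has no infinite cluster.

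\emph{Step 2: the conditional law outside $S$.} We work under $\Q$. Define $S_t\nearrow S$ as in Lemma~\ref{lem:transfer}, let $\cF_t$ be generated by $S_t$ and the restrictions of $\eta^1,\eta^2,\delta$ to it, and let $\cF=\sigma(\bigcup_t\cF_t)$. Both $B_0$ and $H=E\setminus S$ are $\cF$-measurable. The atoms of $\cF_t$ are products of cylinders. Hence, given $\cF_t$, the restrictions of $\eta^1,\eta^2,\delta,\xi^2$ to $E\setminus S_t$ are independent, the first two are Gibbs, and the last two keep their Bernoulli laws. For $e=uv\in H$, put $J=E\setminus(S_t\cup\{e\})$ and $A=A_2'+\partial(\eta^2\cap S_t)$. By \eqref{eq:HT} and Griffiths' inequalities, the conditional odds of $e\in\eta^2$ are
\[
 x\,\frac{\langle\sigma_A\sigma_u\sigma_v\rangle^+_J}{\langle\sigma_A\rangle^+_J}\ \ge\ x\langle\sigma_u\sigma_v\rangle^+_J\ \ge\ x\langle\sigma_u\sigma_v\rangle^+_{H\setminus\{e\}},
\]
where the left side is infinite if its denominator vanishes. The right side is the odds of $e$ under $\ell^+_H$.

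By martingale convergence, the conditional laws given $\cF_t$ almost surely converge weakly to the conditional law given $\cF$. The properties just listed pass to this limit on $H$. So, on $B_0$, the conditional laws $\lambda^i$ of $\eta^i\cap H$ given $\cF$ are Gibbs measures on $\Omega_\emptyset(H)$ without infinite clusters, and $\lambda^2[e\in\eta]\ge\ell^+_H[e\in\eta]$ for all $e\in H$.

\emph{Step 3: identifying this law.} A Gibbs measure on $\Omega_\emptyset(H)$ without infinite clusters equals $\ell^0_H$ \cite[Appendix A]{HK2}. Indeed, for finite $F\subseteq H$, condition on all clusters that contain an edge outside $F$. The rest of the configuration is a loop O(1) model on the edges of $F$ not touching those clusters, and these edge sets exhaust $H$ as $F\nearrow H$.

Thus $\lambda^1=\lambda^2=\ell^0_H$. The loop-cluster coupling gives, for both boundary conditions,
\begin{equation}\label{eq:inj}
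 \phi_H[\omega\cap F=\emptyset]=(1-x)^{|F|}\,\ell_H[\eta\cap F=\emptyset].
\end{equation}
So the edge marginals of $\phi^0_H$ are at least those of $\phi^1_H$. As $\phi^1_H$ stochastically dominates $\phi^0_H$, the two are equal, and then $\ell^0_H=\ell^+_H$ by \eqref{eq:inj}. On $B_0$, the conditional laws of $\nn\setminus S$ and $\omega^2\setminus S$ are therefore $\Pc^{+,+}_H$ and $\phi^1_H$.

In finite volume, the switching lemma \cite{ADS} shows that the wired double current connects $v$ to the wired vertex with probability $(\langle\sigma_v\rangle^+)^2$. In the limit,
\[
 \Pc^{+,+}_H[v\leftrightarrow\infty]\ge\big(\langle\sigma_v\rangle^+_H\big)^2=\phi^1_H[v\leftrightarrow\infty]^2 .
\]
On $B_0$ the left side vanishes for all $v$, by Step 1. Hence $\Q[B]=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $m=0$ is trivial. Let $m\ge1$, and suppose that $\Ends(\nn)>m$ with positive probability. We claim that almost surely on this event there are a set $\Lambda$ and a finite modification after which
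\begin{equation}\label{eq:goal}
 \text{$\delta$ and all free $\eta^i$ avoid $\Lambda$,}\qquad\text{and}\qquad N(\nn\setminus\Lambda)>m.
\end{equation}

If there are finitely many ends, let $\Lambda$ resolve $\nn$. For each free $\eta^i$, condition on its FK configuration $H$ and on the union $W$ of the other terms. By Proposition~\ref{prop:free}, $\eta^i$ has even flow at all ends of $\nn$. By Lemma~\ref{lem:pair}, it can be made to avoid $\Lambda$ by adding a finite even subgraph of $\nn$. Also delete $\Lambda$ from $\delta$. These operations only remove finitely many edges from $\nn$, so \eqref{eq:goal} holds.

If there are infinitely many ends, apply Lemma~\ref{lem:infinite} with $r=m+1$. In case (b), take $\Lambda=\emptyset$. In case (a), each free $\eta^i$ lies in $\Omega^0(E)$, so it can be made to avoid $\Lambda$ by adding a finite even subgraph. Again delete $\Lambda$ from $\delta$. Tails of the $r$ rays survive, which proves the claim.

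It follows that \eqref{eq:goal} has positive probability for some fixed $\Lambda$. For a free superposition this means that $N(\nn)>m$ with positive probability. For the mixed or wired double current, fix $\gamma^1,\gamma^2$ such that, with positive probability, \eqref{eq:goal} holds and $\eta^i\cap\Lambda=\gamma^i$ for $i=1,2$. Adding $\gamma^i$ to $\eta^i$ shows that $\Q^{\partial\gamma^1,\partial\gamma^2}[N(\nn)>m]>0$. By Proposition~\ref{prop:sources}, $N(\nn)>m$ has positive probability without sources too.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:FK}]
Let $uv\in E$. Consider the mixed current on $G_n$ and $G_n^1$ whose wired part has sources $u,v$. By the switching lemma \cite{ADS}, it connects $u$ and $v$ inside $G_n$ with probability equal to the ratio of the free and plus expectations of $\sigma_u\sigma_v$ on $G_n$. If they are not so connected, then by parity both their clusters reach the boundary. Letting $n\to\infty$ gives
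\[
 1-\frac{\langle\sigma_u\sigma_v\rangle^0}{\langle\sigma_u\sigma_v\rangle^+}\le\Q^{\emptyset,\{u,v\}}[N(\nn)\ge2].
\]
The right side is zero by Proposition~\ref{prop:sources}. So the stochastically ordered measures $\phi^0$ and $\phi^1$ have the same edge marginals, and are equal.
\end{proof}

\begin{remark}\label{rem:example}
The proof of Theorem~\ref{thm:main} is unchanged if the weights depend on the edge. In that generality the statement is false for the wired single current. On $\Z$, give the edge $\{j,j+1\}$ the weight $x_j=1-(|j|+2)^{-2}$. Since $\prod_jx_j>0$, the wired loop configuration is all of $\Z$ with positive probability, and otherwise it is empty. Since $\sum_j(1-x_j^2)^{1/2}$ diverges in both directions, $\delta$ has no infinite cluster. So $N(\nn)\le1$, but $\nn$ has two ends with positive probability.
\end{remark}

\subsection{Quasi-transitive graphs}
As Remark~\ref{rem:example} shows, a wired loop configuration can have ends with odd flow. The next proposition says that their number cannot be a positive constant.

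\begin{proposition}\label{prop:wired}
Let $H\subseteq E$ be infinite and connected, $W\subseteq E$ and $\eta\sim\UEG^+_H$. Let $m$ and $a$ be integers. Suppose that almost surely $\eta\cup W$ has at most $m$ ends and $\eta$ has odd flow at exactly $a$ of them. Then $a=0$.
\end{proposition}

\begin{proof}
The number $a$ is even; suppose that $a\ge2$. Fix a vertex $o$ of $H$, and let $\mu_0,\mu_1$ be uniform on $\cA_0=\Omega_\emptyset(H)$ and $\cA_1=\Omega_{\{o\}}(H)$. The latter contains a ray, so it is non-empty. Take $\Lambda$ such that $\Lambda\cap H$ is connected and touches $o$. A subgraph of $H$ whose sources touch $\Lambda\cap H$ agrees outside $\Lambda$ with an element of $\cA_0$ or of $\cA_1$, according to the parity of its number of sources.

Let $K$ count the clusters of $(\alpha\cup W)\setminus\Lambda$ in which $\alpha$ has odd flow. By the previous observation, each of them is transferable from $\cA_0$ to $\cA_1$, and each pair of them from $\cA_1$ to $\cA_0$. Lemma~\ref{lem:transfer} gives
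\[
 \mu_0[K]\le\mu_1[K],\qquad \mu_1[K(K-1)]\le\mu_0[K(K-1)].
\]
Since $(K-a)^2=K(K-1)-(2a-1)K+a^2$, we obtain $\mu_1[(K-a)^2]\le\mu_0[(K-a)^2]$. The left side is at least $1$, because $K$ is odd under $\mu_1$. The right side tends to $0$ as $\Lambda\nearrow E$, by bounded convergence. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:ergodic}
If $\G$ is quasi-transitive, then the law of $(\eta^1,\dots,\eta^k,\delta)$ is automorphism-invariant and ergodic. If moreover $\nn$ percolates, then $\Ends(\G)\le N(\nn)$ almost surely.
\end{lemma}

\begin{proof}
Invariance follows from \eqref{eq:void}. As in \cite{ADS}, we show that each loop measure is mixing, so that the product is mixing and hence ergodic. It suffices to consider events $\{\eta\cap S=\emptyset\}$, whose indicators span the local functions. For $\ell^+$, use the first equality in \eqref{eq:void} and tail triviality of the plus state. For $\ell^0$, conditioning on $\eta\cap S'=\emptyset$ gives $\ell^0_{E\setminus S'}$. By the second equality in \eqref{eq:void} and Griffiths' inequalities, $\ell^0_H[\eta\cap S=\emptyset]$ is decreasing in $H\supseteq S$. As $S'$ moves to infinity, $E\setminus S'$ contains ever larger balls around $S$, so $\ell^0_{E\setminus S'}[\eta\cap S=\emptyset]\to\ell^0[\eta\cap S=\emptyset]$.

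If $\nn$ percolates, then a ball of radius $R$ meets an infinite cluster with probability tending to $1$ as $R\to\infty$, uniformly in its centre. Every infinite cluster of $E\setminus\Lambda$ contains arbitrarily large balls, so it almost surely meets an infinite cluster of $\nn$. Hence $N(\nn)\ge N(E\setminus\Lambda)$ on the event $\{\nn\cap\Lambda=\emptyset\}$. This event has positive probability, and $N(\nn)$ is almost surely constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
Both $N=N(\nn)$ and $\Ends(\nn)$ are almost surely constant, and we may assume $1\le N<\infty$. If $\Ends(\nn)=\infty$, apply Lemma~\ref{lem:infinite} with $r=N+1$. Case (a) contradicts Lemma~\ref{lem:ergodic}, and case (b) contradicts the constancy of $N$. So $\Ends(\nn)<\infty$. It suffices to show that every $\eta^i$ has even flow at every end, because Lemma~\ref{lem:pair} then gives a finite modification with $\Ends(\nn)$ infinite clusters. For free $\eta^i$ this is Proposition~\ref{prop:free}.

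Let $\eta=\eta^i$ be wired, and let $W$ be the union of the other terms. By ergodicity, the number $a$ of ends at which $\eta$ has odd flow is constant. Suppose that $a>0$. Sample $\omega\sim\phi^1$ independently of $W$, and then $\eta,\eta'\sim\UEG^+_\omega$ conditionally independently. Say that $\eta$ \emph{selects} a cluster $C$ of $\omega$ if $\eta\cap C$ has odd flow at some end of $\eta\cup W$, and similarly for $\eta'$. Flows add over the clusters of $\omega$, so $\eta$ selects at least one cluster. It selects only finitely many, since each of them contains an edge of any set resolving $\eta\cup W$.

Let $M$ be the number of clusters selected by $\eta$ or $\eta'$. We claim that $M=1$. It is an invariant function of the invariant process $(\omega,\eta,\eta',W)$. Hence it agrees almost surely with a tail-measurable function, as one sees by approximating it by local functions and moving their supports to infinity. Replacing $\omega$ by $\omega\cup F$, for a finite $F$, makes the law of the quadruple absolutely continuous with respect to the original one. This is because $\phi^1$ is insertion tolerant and $\UEG^+_\omega\le2^{|F|}\UEG^+_{\omega\cup F}$. So almost surely no such insertion changes $M$. But inserting a connected set that meets all selected clusters leaves at most one selected cluster. This proves the claim.

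Given $(\omega,W)$, the clusters selected by $\eta$ and $\eta'$ are thus independent and equal. So they coincide with a cluster $H$ determined by $(\omega,W)$, and $H$ is infinite. Condition also on $\eta\setminus H$. Then $\eta\cap H$ has law $\UEG^+_H$, and it has odd flow at exactly $a$ ends of $\eta\cup W$. This contradicts Proposition~\ref{prop:wired}, applied with $W\cup(\eta\setminus H)$ in place of $W$.
\end{proof}

\subsection{Amenable graphs}
For Theorem~\ref{thm:amen} it remains to prove uniqueness of the infinite cluster. The loop O(1) model is not insertion tolerant, so we need a way of joining ends that respects parity.

\begin{lemma}\label{lem:join}
Suppose that any two vertices of $\G$ are joined by four edge-disjoint paths. Let $D_1,\dots,D_r$ be vertex-disjoint, connected, one-ended subgraphs with finitely many sources. Assume that either $r=4$ and all $|\partial D_j|$ are odd, or $r\in\{2,3\}$ and all $|\partial D_j|$ are even. Then some connected even subgraph of $\G$ differs from $\bigcup_jD_j$ in finitely many edges.
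\end{lemma}

\begin{proof}
Given $\Lambda$, we can \emph{trim} $D_j$, by removing finitely many edges, to a connected graph that avoids $\Lambda$ and has one source in the odd case and none in the even case. To do so, take the infinite cluster of $D_j\setminus\Lambda$, delete a finite subgraph that pairs up all but at most one of its sources, and keep the infinite cluster of what remains. We assume that the $D_j$ have been trimmed once.

\emph{The odd case.} Write $\partial D_j=\{a_j\}$, and let $\Lambda$ contain four edge-disjoint paths from $a_1$ to each other $a_j$. Trim $D_j$ to $D_j'$, avoiding $\Lambda$, with source $b_j$. The finite graph $F_j=D_j\setminus D_j'$ contains a path, possibly trivial, from $a_j$ to $b_j$. Put $F=\Lambda\cup\bigcup_jF_j$, and let $U$ be a vertex set not containing $a_1$. If $U$ contains some $a_j$, then at least four edges of $\Lambda$ leave $U$. Otherwise an edge of $F_j$ leaves $U$ whenever $b_j\in U$. In both cases at least $|\{j:b_j\in U\}|$ edges of $F$ leave $U$. By Menger's theorem, $F$ contains edge-disjoint paths $P_j$ from $a_1$ to $b_j$, for $j\le4$. The graph $\bigcup_j(P_j\cup D_j')$ is connected and even.

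\emph{The even case.} We attach one $D_j$ at a time. Let $C$ be connected and even, and suppose that it differs in finitely many edges from $D_1$ or from $D_1\cup D_2$. Let $C'$ be the next $D_j$, trimmed to be vertex-disjoint from $C$. Take three edge-disjoint paths from $C$ to $C'$ with no interior vertex in $C\cup C'$.

As a subgraph of itself, $C$ has even flow at its ends. By Lemma~\ref{lem:pair}, it has a finite connected even subgraph $F$ containing the endpoints in $C$ of the three paths. Choose vertices $v_1,v_2$ of $F$ that are joined in $C\setminus F$ to the two ends of $C$, with $v_1=v_2$ if there is only one end. They divide an Euler tour of $F$ into two trails, one of them trivial if $v_1=v_2$. Two of the three paths end on the same trail. Delete the part of this trail between their endpoints. What remains of the tour is a single trail through $v_1$, $v_2$ and these two endpoints. Do the same in $C'$ with the same two paths, which is possible because $C'$ has only one end. Adding the two paths gives an even graph in which all ends of $C\cup C'$ lie in one cluster. Discard its finitely many finite clusters.
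\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amen}]
We use the Burton--Keane theorem in the following form: in an invariant percolation on an amenable transitive graph, almost surely no cluster has more than two ends; see \cite{BK} and \cite[Exercise 7.24]{LP}.

\textbf{(a)} If $\nn$ had three infinite clusters, inserting edges into $\delta$ would produce a cluster with at least three ends. So the constant $N(\nn)$ is at most $2$. Inserting edges can merge two clusters, so it is at most $1$. Now apply Theorem~\ref{thm:trans}.

\textbf{(b)} By (a), Corollary~\ref{cor:FK} and \eqref{eq:inj}, we have $\ell^0=\ell^+$. Let $\eta\sim\ell^+$ percolate, and let $\omega=\eta\cup\xi$ be its FK configuration. Then $N(\omega)=1$ by (a), so $\G$ is one-ended by Lemma~\ref{lem:ergodic}.

We first check the hypothesis of Lemma~\ref{lem:join}, following Mader \cite{Mad}. Let $\Delta\ge4$ be the degree. Every finite edge cut has a finite side. Among the finite non-empty vertex sets with the smallest edge boundary, let $U$ have the fewest vertices. By submodularity of the edge boundary, every image of $U$ under an automorphism equals $U$ or is disjoint from it. So $U$ induces a regular graph, of some degree $j<\Delta$, and its boundary has $|U|(\Delta-j)\ge(j+1)(\Delta-j)\ge\Delta$ edges. Menger's theorem now gives the four paths.

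\emph{Claim.} Almost surely, if $D$ is a union of finitely many clusters of some $\eta\setminus\Lambda$, then no even graph differing from $D$ in finitely many edges has a cluster with three or more ends.

Suppose not. Enlarge $\Lambda$ to contain the difference, and write $D_X$ for the union of the clusters of $X$ in $\eta\setminus\Lambda$. By countability, there are a fixed $\Lambda$, sets $\gamma,\gamma'\subseteq\Lambda$ and a finite $X$ such that $B\cap\{\eta\cap\Lambda=\gamma\}$ has positive probability, where
\[
 B=\{D_X\cup\gamma'\text{ is even and has a cluster with at least three ends}\}.
\]
Since $\xi$ is independent of $\eta$, the probability stays positive if we also require $\Lambda\subseteq\omega$. Condition on such an $\omega$. Apply Lemma~\ref{lem:transfer} with $W=\emptyset$ to the two cosets of $\Omega_\emptyset(\omega\setminus\Lambda)$ formed by the even subgraphs of $\omega$ that restrict to $\gamma$, respectively $\gamma'$, on $\Lambda$. On $B$, the graph $D_X\cup\gamma'$ is a witness. The second coset is then non-empty and open in $\Omega_\emptyset(\omega)$, so it has positive Haar measure. Hence $B\cap\{\eta\cap\Lambda=\gamma'\}$ has positive probability. On this event $\eta$ itself has a cluster with at least three ends. This contradicts the Burton--Keane theorem and proves the claim.

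Every cluster of $\eta$ has at most two ends. If $\Ends(\eta)=\infty$, then some $\eta\setminus\Lambda$ has six one-ended clusters. Either four of them have an odd number of sources or three have an even number, and Lemma~\ref{lem:join} contradicts the claim. So $\Ends(\eta)<\infty$, and by Theorem~\ref{thm:trans} every infinite cluster is one-ended. Lemma~\ref{lem:join} and the claim show that there are at most two of them.

Suppose that there are two, $C$ and $C'$. Lemma~\ref{lem:join} gives a finite even $\gamma$ such that $(C\cup C')+\gamma$ is connected. Delete the finite clusters of $\eta$ that meet $\gamma$, and add $\gamma$. This finite modification has only one infinite cluster, although $N(\eta)$ is almost surely constant. Hence $N(\eta)=\Ends(\eta)=1$.

\textbf{(c)} Every infinite cluster is a bi-infinite path, so $\Ends(\eta)=2N(\eta)$. By Theorem~\ref{thm:trans}, $N(\eta)\in\{0,\infty\}$.
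\end{proof}

\section{Open problems}

Our arguments give no rate at which two long arms meet. For the double current on $\Z^d$ such a rate is provided by \cite{GPPS}.

\begin{question}
Let $d\ge3$. Do the single random current and the loop O(1) model on $\Z^d$ satisfy local uniqueness, in the sense of \cite{GPPS}, whenever they percolate?
\end{question}

On nonamenable graphs, Theorem~\ref{thm:main} and Corollary~\ref{cor:FK} make it useful to know when the infinite cluster of the double current is unique.

\begin{question}
Is there a transitive graph and a temperature at which the FK-Ising model has a unique infinite cluster while the double random current has infinitely many?
\end{question}

\begin{thebibliography}{99}

\bibitem{ADS} M.~Aizenman, H.~Duminil-Copin and V.~Sidoravicius. Random currents and continuity of Ising model's spontaneous magnetization. \emph{Comm. Math. Phys.} 334 (2015), 719--742.

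\bibitem{ADA} M.~Aizenman, B.~Duplantier and A.~Aharony. Path-crossing exponents and the external perimeter in 2D percolation. \emph{Phys. Rev. Lett.} 83 (1999), 1359--1362.

\bibitem{AF} M.~Aizenman and R.~Fern\'andez. On the critical behavior of the magnetization in high-dimensional Ising models. \emph{J. Stat. Phys.} 44 (1986), 393--454.

\bibitem{ARS} O.~Angel, G.~Ray and Y.~Spinka. Uniform even subgraphs and graphical representations of Ising as factors of i.i.d. arXiv:2112.03228.

\bibitem{BK} R.~M.~Burton and M.~Keane. Density and uniqueness in percolation. \emph{Comm. Math. Phys.} 121 (1989), 501--505.

\bibitem{DC} H.~Duminil-Copin. Random currents expansion of the Ising model. arXiv:1607.06933.

\bibitem{DLQ} H.~Duminil-Copin, M.~Lis and W.~Qian. Conformal invariance of double random currents II: tightness and properties in the discrete. arXiv:2107.12880.

\bibitem{FV} S.~Friedli and Y.~Velenik. \emph{Statistical Mechanics of Lattice Systems}. Cambridge University Press, 2017.

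\bibitem{GMM} O.~Garet, R.~Marchand and I.~Marcovici. Does Eulerian percolation on $\Z^2$ percolate? arXiv:1607.01974.

\bibitem{GHZ} A.~Glazman, M.~Harel and N.~Zelesko. Planar percolation and the loop O($n$) model. arXiv:2508.20917.

\bibitem{Gri} G.~Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.

\bibitem{GJ} G.~Grimmett and S.~Janson. Random even graphs. \emph{Electron. J. Combin.} 16 (2009), R46.

\bibitem{GPPS} T.~S.~Gunaratnam, C.~Panagiotis, R.~Panis and F.~Severo. Supercritical sharpness for Ising double random currents. arXiv:2610.20583.

\bibitem{HKK} U.~T.~Hansen, B.~Kj{\ae}r and F.~R.~Klausen. The uniform even subgraph and its connection to phase transitions of mathematical physics models. arXiv:2306.05130.

\bibitem{HK2} U.~T.~Hansen and F.~R.~Klausen. The supercritical loop O(1) and random current models: uniqueness and mixing. arXiv:2603.28520.

\bibitem{HK} U.~T.~Hansen and F.~R.~Klausen. The end of the double random current. arXiv:2607.07616.

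\bibitem{KMP} J.~Kurkofka, R.~Melcher and M.~Pitz. A strengthening of Halin's grid theorem. \emph{Mathematika} 68 (2022).

\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{Mad} W.~Mader. Minimale $n$-fach kantenzusammenh\"angende Graphen. \emph{Math. Ann.} 191 (1971), 21--28.

\bibitem{Rao} A.~Raoufi. Translation-invariant Gibbs states of the Ising model: general setting. \emph{Ann. Probab.} 48 (2020), 760--777.

\end{thebibliography}

\end{document}
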